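\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title[Free-Surface Primitive Equations with Thickness Diffusion]{Global Strong Well-Posedness of the 3D Free-Surface Primitive Equations with Gent--McWilliams Thickness Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, free surface, isopycnal coordinates, large data}

\begin{document}

\begin{abstract}
We study a stably stratified ocean with a free surface, described by the three dimensional primitive equations with the Gent--McWilliams eddy transport and a viscosity acting along the surfaces of constant density. There is no diffusion of density and no vertical viscosity, and the isopycnal slopes are neither regularized nor truncated. We prove global strong well-posedness for \emph{arbitrarily large} data which are H\"older continuous in the horizontal variables and merely bounded in the density variable. In particular, the ocean does not run dry and the stratification does not degenerate in finite time. The estimates hold for all multi-layer versions of the model, uniformly in the number of layers. Without outer forces, each layer converges to a uniform inertial oscillation.
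\end{abstract}

\maketitle

\section{Introduction}

Away from its boundary layers the ocean mixes mainly along the surfaces of constant density, the isopycnals, and hardly at all across them. Circulation models account for this by replacing the diffusion of density with an additional transport, introduced by Gent and McWilliams \cite{GM90,GM96}. For a hydrostatic ocean with a free surface this leads to the system
\begin{equation}\label{eq:prim}
\left\{
\begin{aligned}
\partial_t\varrho+(v+v_*)\cdot\nabla_H\varrho+(w+w_*)\partial_z\varrho&=0,\\
\partial_t v+(v+v_*)\cdot\nabla_H v+(w+w_*)\partial_z v+\omega v^\perp+\varrho^{-1}\nabla_H\pi&=\nu\mathcal Lv,\\
\partial_z\pi+\varrho&=0,\\
\dv_H v+\partial_z w&=0
\end{aligned}\right.
\end{equation}
in $\{(x,z): x\in G,\ 0<z<\zeta(t,x)\}$, where $G=\R^2/\mathbb Z^2$. The unknowns are the density $\varrho$, the horizontal and vertical velocities $v$ and $w$, the pressure $\pi$ and the surface height $\zeta$. Gravity is normalized to one, $\omega\in\R$ is the Coriolis parameter, $v^\perp=(-v_2,v_1)$, and the index $H$ refers to derivatives in $x$ at fixed $z$.

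The stratification is assumed to be stable, $\partial_z\varrho<0$. In terms of the isopycnal slope $\sigma=-\nabla_H\varrho/\partial_z\varrho$, the eddy velocity and the viscous term are
\[
v_*=-\kappa\,\partial_z\sigma,\qquad w_*=\kappa\dv_H\sigma,\qquad
\mathcal Lv_i=\dv_H(\nabla_\sigma v_i)+\partial_z(\sigma\cdot\nabla_\sigma v_i),
\]
where $\nabla_\sigma=\nabla_H+\sigma\partial_z$, and $\kappa,\nu>0$ are arbit rary. Thus $\mathcal L$ is the small-slope form of Redi's isopycnal Laplacian \cite{Redi}. The boundary conditions are
\begin{equation}\label{eq:bc}
\left\{
\begin{aligned}
&\pi=0,\quad \varrho=\rho_-,\quad \partial_t\zeta+(v+v_*)\cdot\nabla_H\zeta=w+w_* &&\text{on } z=\zeta,\\
&\varrho=\rho_+,\quad w+w_*=0 &&\text{on } z=0,
\end{aligned}\right.
\end{equation}
with constants $0<\rho_-<\rho_+$. No boundary condition for $v$ is needed, because $\mathcal L$ acts tangentially to both boundaries.

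The mathematical theory of the ocean primitive equations goes back to Lions, Temam and Wang \cite{LTW}. Global strong solutions for large $H^1$ data were obtained by Cao and Titi \cite{CT}, see also Kobelkov \cite{Kob} and Kukavica and Ziane \cite{KZ}. An $L^p$ theory was developed by Hieber and Kashiwabara \cite{HK}, and it was extended to the system with temperature and salinity by Hieber, Hussein and Kashiwabara \cite{HHK}. Partial dissipation is treated by Cao, Li and Titi \cite{CLT1,CLT2} and by Wang and Ziane \cite{WZ}. All these results assume a rigid lid, and all of them use a diffusion term in the equation for the buoyancy.

Much less is known if one of these two assumptions is dropped. For the viscous free-surface problem, Honda and Tani \cite{HT} constructed strong solutions for short times. For the planar equations without thermal diffusion, a local theory and a stability result can be found in \cite{LWD,LW}. For the compressible primitive equations, in which the mass of a fluid column also varies, a global strong result for large data was recently obtained in two space dimensions \cite{CPE}.

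Concerning the Gent--McWilliams transport, Korn and Titi \cite{KT} proved global well-posedness under a rigid lid, with the slopes computed from a regularized density. The unregularized free-surface system \eqref{eq:prim} was first analyzed by Bianchini and Duch\^ene \cite{BD}, whose work is the closest to ours. They proved local well-posedness for $\nu=0$ in Sobolev spaces of high order and justified the hydrostatic limit. Adim \cite{Adim} showed that this system is approximated by multi-layer shallow water systems on a short time interval.

To the best of our knowledge, it has remained open whether the unregularized model has global strong solutions for large data once viscosity is included, both for continuous stratification and for two or more layers. We answer this question affirmatively for all $\kappa,\nu>0$. We also show that the multi-layer models converge to the continuous one on every finite time interval, and we determine the behavior of unforced solutions as $t\to\infty$.

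The strategy is taken from \cite{HHK}. There, a local solution with rough data is constructed by the Fujita--Kato method and is smoothed by the linear semigroups. The pressure gradient due to buoyancy is bounded in $L^2(L^2)$ by the energy estimate for the diffusing scalars, and from then on it is regarded as an outer force.

In \eqref{eq:prim} the density does not diffuse, but the heights of the isopycnals do. Since the hydrostatic pressure is an integral of these heights, its gradient is bounded, at all depths simultaneously, by one function in $L^2((0,T)\times G)$. This separates the three dimensional problem into a family of forced two dimensional ones. The new difficulty is that their natural estimates are weighted with the layer thickness, which is not known to be bounded from above or from below. We overcome it by a bootstrap along the $L^p$ scale that uses no lower bound for the thickness until its last step.

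Several tools for a single layer come from the theory of compressible fluids. The identity for the Fisher information is a form of the Bresch--Desjardins entropy \cite{BrD,BDZ}, the inequality \eqref{eq:coercive} is of the type used by J\"ungel \cite{Jue}, and weighted moments of the velocity were exploited by Mellet and Vasseur \cite{MV}. With only one layer, our system is the effective-velocity form of a Navier--Stokes--Korteweg system. Large data for such systems were studied by Haspot \cite{Has} and by Yu and Wu \cite{YW}, and we claim no priority in that case.

Section 2 contains the reformulation in isopycnal coordinates and the linear estimates. The results are stated in Section 3. Section 4 deals with a single layer, and Section 5 with local solutions. In Section 6 we derive the \textit{a priori} estimates and prove the theorems.

\section{Preliminaries}

We first pass to isopycnal coordinates, as in \cite{BD}. Let $I=[\rho_-,\rho_+]$. For a smooth density with $\partial_z\varrho<0$ and the boundary values in \eqref{eq:bc}, define $\eta$ and the \emph{thickness} $h>0$ by
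\[
\varrho(t,x,\eta(t,x,\rho))=\rho,\qquad h=-\partial_\rho\eta,\qquad \rho\in I.
\]
Then $\eta=\int_\rho^{\rho_+}h\,d\rho'$ and $\zeta=\eta|_{\rho=\rho_-}$. From now on $v$ is regarded as a function of $(t,x,\rho)$, and $\partial_t,\nabla,\dv,\Delta$ are taken at fixed $\rho$, the last three with respect to $x\in G$.

The chain rule gives $\nabla=\nabla_\sigma$, $\partial_z=-h^{-1}\partial_\rho$ and $\sigma=\nabla\eta$. Therefore $\partial_z\sigma=\nabla h/h$, and
\[
V:=v+v_*=v-\kappa\frac{\nabla h}{h},\qquad \dv_Hq+\partial_z(\sigma\cdot q)=\frac1h\dv(hq)
\]
for every horizontal vector field $q$. In particular $\mathcal Lv=h^{-1}\dv(h\nabla v)$.

The first equation of \eqref{eq:prim} is equivalent to $w+w_*=\partial_t\eta+V\cdot\nabla\eta$. If it holds, then both kinematic conditions in \eqref{eq:bc} are satisfied, and the transport operator in \eqref{eq:prim} becomes $\partial_t+V\cdot\nabla$. Since $(v_*,w_*)$ is divergence free, we also obtain
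\[
\dv_Hv+\partial_zw=\dv_HV+\partial_z(w+w_*)=h^{-1}\bigl(\partial_th+\dv(hV)\bigr).
\]
Finally, the hydrostatic relation means $\pi=\int_{\rho_-}^\rho\rho'h\,d\rho'$, and then $\nabla_H\pi=\nabla(\pi+\rho\eta)$. For smooth solutions, \eqref{eq:prim}--\eqref{eq:bc} is thus equivalent to
\begin{equation}\label{eq:iso}
\left\{
\begin{aligned}
\partial_th+\dv(hv)&=\kappa\Delta h,\\
\partial_tv+\Bigl(v-\kappa\frac{\nabla h}h\Bigr)\cdot\nabla v-\frac\nu h\dv(h\nabla v)+\omega v^\perp&=f-\frac1\rho\nabla\psi,\\
\psi(t,x,\rho)&=\int_I\min\{\rho,\rho'\}\,h(t,x,\rho')\,d\mu(\rho'),
\end{aligned}\right.
\end{equation}
with $f=0$ and $\mu$ the Lebesgue measure.

We study \eqref{eq:iso} for an outer force $f$ and \emph{any} finite Borel measure $\mu$ on $I$, and we require the equations to hold for every $\rho\in I$. If $\mu$ is a sum of $N$ point masses, the equations at these points form the $N$-layer shallow water system, while the remaining values of $\rho$ are passive. All constants may depend on $\kappa,\nu,\omega,\rho_\pm$ and on an upper bound for $\mu(I)$. They never depend on $\mu$ in any other way, nor on $\rho$.

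For $s\ge0$ let $C^s=C^s(G)$ be the usual H\"older space, consisting of $s$ times continuously differentiable functions if $s$ is an integer. Let $X^s$ be the Banach space of Borel functions $g$ on $G\times I$ with
\[
\norm{g}_{X^s}:=\sup_{\rho\in I}\norm{g(\cdot,\rho)}_{C^s}<\infty .
\]
We write $L^p=L^p(G)$ and $Q_t=(0,t)\times G$, and $\int$ without a domain means $\int_G$.

For $\ell=\log h$ and $U=(\ell,v)$, the system \eqref{eq:iso} takes the semilinear form
\begin{equation}\label{eq:semi}
\partial_tU-\A U=N_\mu(U)+R,\qquad U(0)=U_0,
\end{equation}
where $\A U=(\kappa\Delta\ell,\nu\Delta v)$, $R=(0,f)$ and
\[
N_\mu(U)=\Bigl(\kappa|\nabla\ell|^2-v\cdot\nabla\ell-\dv v,\ \ \bigl((\nu+\kappa)\nabla\ell-v\bigr)\cdot\nabla v-\omega v^\perp-\rho^{-1}\nabla\psi\Bigr).
\]
We write $N_0$ for the case $\mu=0$, in which the layers do not interact.

Fix $\alpha\in(0,1)$ and put $\beta=(1-\alpha)/2$. Let $S_T$ be the space of all functions $U\in C([0,T];X^0)\cap C((0,T];X^1)$ with
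\[
\norm{U}_{S_T}:=\sup_{0<t\le T}\bigl(\norm{U(t)}_{X^0}+t^\beta\norm{U(t)}_{X^1}\bigr)<\infty .
\]
A \emph{mild solution} of \eqref{eq:semi} is a function $U\in S_T$ with
\[
U(t)=e^{t\A}U_0+\int_0^te^{(t-\tau)\A}\bigl(N_\mu(U(\tau))+R(\tau)\bigr)\,d\tau .
\]
It is called a \emph{strong solution} if in addition $U\in C^1((0,T];X^s)$ for all $s$.

We use the following classical facts. Part a) follows from the bounds for the heat kernel. Part b) is maximal $L^p$ regularity for the heat equation, see \cite[Chapter IV]{LSU}.

\begin{proposition}\label{prop:heat}
Let $\lambda>0$ and $0<t\le T<\infty$. The constants below do not depend on $t$.

a) For $0\le s\le s'$, $1\le p\le q\le\infty$ and $j\in\{0,1\}$,
\begin{align*}
\norm{e^{\lambda t\Delta}g}_{C^{s'}}&\le Ct^{-(s'-s)/2}\norm{g}_{C^s},\\
\norm{\nabla^je^{\lambda t\Delta}g}_{L^q}&\le Ct^{-j/2-1/p+1/q}\norm{g}_{L^p},\\
\norm{\nabla^je^{\lambda t\Delta}g}_{C^s}&\le Ct^{-(j+s)/2-1/p}\norm{g}_{L^p}.
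\end{align*}

b) If $1<p<\infty$ and $\partial_tg-\lambda\Delta g=\dv q+r$ in $Q_t$, then
\[
\norm{\nabla g}_{L^p(Q_t)}\le C\bigl(\norm{g(0)}_{C^1}+\norm{q}_{L^p(Q_t)}+\norm{r}_{L^p(Q_t)}\bigr).
\]
\end{proposition}

\section{Main results}

For two finite measures on $I$, let $d(\mu,\mu')$ be the supremum of $\int_I\varphi\,d(\mu-\mu')$ over all $1$-Lipschitz functions $\varphi$ with $|\varphi|\le1$.

\begin{theorem}[Global strong well-posedness]\label{thm:global}
Let $\kappa,\nu>0$, $\alpha\in(0,1)$, and let $\mu$ be a finite Borel measure on $I$. Suppose that
\[
h_0,v_0\in X^\alpha,\qquad \inf h_0>0,\qquad f\in C([0,\infty);X^s)\ \text{ for all } s,
\]
and set $U_0=(\log h_0,v_0)$.

a) The system \eqref{eq:iso} has a global strong solution $U=(\log h,v)$ with initial value $U_0$, and it is unique among mild solutions. For every $T<\infty$ the norm $\norm{U}_{S_T}$ is bounded in terms of $T$, $\alpha$, $\norm{U_0}_{X^\alpha}$ and $\sup_{t\le T+1}\norm{f(t)}_{X^0}$. The map $U_0\mapsto U$ is Lipschitz continuous from bounded subsets of $X^\alpha$ to $S_T$.

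b) Assume in addition that $\rho\mapsto U_0(\cdot,\rho)\in C^\alpha$ and $\rho\mapsto f(t,\cdot,\rho)\in C^0$ are Lipschitz continuous, uniformly for $t\le T$. Then the solutions belonging to two measures $\mu,\mu'$ satisfy
\[
\norm{U^\mu-U^{\mu'}}_{S_T}\le C\,d(\mu,\mu').
\]
In particular, the models with $N$ equally spaced layers converge to the continuous model at the rate $1/N$ on $[0,T]$.
\end{theorem}

In the original variables we obtain the following.

\begin{theorem}[Classical solutions with a free surface]\label{thm:euler}
Let $\zeta_0\in C^\infty(G)$ be positive, and let $\varrho_0$, $v_0$ be smooth on $\{0\le z\le\zeta_0(x)\}$. Suppose that $\partial_z\varrho_0<0$ there, and that $\varrho_0=\rho_-$ on $z=\zeta_0$ and $\varrho_0=\rho_+$ on $z=0$. Then \eqref{eq:prim}--\eqref{eq:bc} has a unique smooth solution on $[0,\infty)$ with these data and with $\partial_z\varrho<0$. On each bounded time interval, $\zeta$ and $-\partial_z\varrho$ stay between two positive constants.
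\end{theorem}

Let $\mathsf R(\theta)$ denote the rotation of the plane by the angle $\theta$.

\begin{theorem}[Behavior at infinity]\label{thm:decay}
In the situation of Theorem \ref{thm:global} let $f=0$, and put $M(\rho)=\int h_0(x,\rho)\,dx$. For every $\rho\in I$ there is a vector $a_\infty(\rho)\in\R^2$ such that, for $1\le p<2$,
\[
\bigl\lVert\sqrt{h(t)}-\sqrt M\bigr\rVert_{H^1(G)}+\bigl\lVert(hv)(t)-M\,\mathsf R(-\omega t)a_\infty\bigr\rVert_{L^p}\to0\qquad\text{as } t\to\infty .
\]
\end{theorem}

\begin{remarks}
a) There is no restriction on the size of the data or on the ratio $\nu/\kappa$. Theorem \ref{thm:global} a) needs no regularity in $\rho$, so the initial velocity may jump across isopycnals. A smooth bottom topography $b$ enters \eqref{eq:iso} as the force $f=-\nabla b$.

b) The limit $a_\infty$ depends on $\rho$ in general. Indeed, every pair $h=M(\rho)$, $v=\mathsf R(-\omega t)a(\rho)$ is a solution.

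c) The proof uses $\kappa>0$, $\nu>0$ and the stated form of the viscosity. We do not treat the inviscid case of \cite{BD}, the rigid-lid model of \cite{KT}, or friction between the layers.
\end{remarks}

\section{Estimates for a Single Layer}

In this section $\rho$ is fixed and the right hand side of the momentum equation is a given continuous function $F$. With $\xi=\nabla\log h$ and $V=v-\kappa\xi$, we consider
\begin{equation}\label{eq:layer}
\partial_th+\dv(hV)=0,\qquad h(\partial_t+V\cdot\nabla)v=\nu\dv(h\nabla v)-\omega hv^\perp+hF
\end{equation}
on $[0,T)\times G$, where $T\le\infty$. We assume $h>0$ and $h,v\in C^1([0,T);C^k)$ for all $k$. The mass $M=\int h$ is constant. We set
\[
m=hv,\quad a=\frac1M\int m,\quad E_p=\int h|v|^p,\quad E=\int h|v-a|^2,
\]
\[
D=\int h|\nabla v|^2,\qquad J=\int h|\xi|^2=4\norm{\nabla\sqrt h}_{L^2}^2 .
\]

\begin{lemma}\label{lem:layer}
For $p\ge2$ one has
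\begin{align}
E_p'&\le(p-1)E_p+\int h|F|^p,\label{eq:moment}\\
E_2'+2\nu D&=2\int m\cdot F,\qquad\quad a'+\omega a^\perp=\frac1M\int hF,\label{eq:energy}\\
J'+\kappa\int h|\nabla\xi|^2&\le\kappa^{-1}D,\label{eq:fisher}\\
J+\int h|\xi|^4&\le C\int h|\nabla\xi|^2.\label{eq:coercive}
\end{align}
Moreover, with the convention $(\dv(b\otimes c))_i=\partial_j(b_ic_j)$,
\begin{equation}\label{eq:m}
\partial_tm-\nu\Delta m=\dv\bigl((\kappa-\nu)\,v\otimes\nabla h-hv\otimes v\bigr)-\omega m^\perp+hF .
\end{equation}
\end{lemma}

\begin{proof}
The first equation of \eqref{eq:layer} gives $\frac d{dt}\int hg=\int h(\partial_t+V\cdot\nabla)g$ for smooth $g$. Taking $g=|v|^p$ we find
\[
\frac1pE_p'+\nu\int h\,\nabla v:\nabla(|v|^{p-2}v)=\int hF\cdot|v|^{p-2}v .
\]
The second integrand on the left is nonnegative, so Young's inequality yields \eqref{eq:moment}. The choices $p=2$ and $g=v$ give \eqref{eq:energy}.

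Differentiating $(\partial_t+V\cdot\nabla)\log h=-\dv V$ gives
\[
h(\partial_t+V\cdot\nabla)\xi_i=-h\,\partial_iV_j\,\xi_j-h\,\partial_i\partial_jV_j=-\partial_j(h\,\partial_iV_j).
\]
Since $\nabla\xi$ is symmetric, it follows that
\[
\frac12J'=\int h\,\partial_iV_j\,\partial_j\xi_i=\int h\,\partial_iv_j\,\partial_j\xi_i-\kappa\int h|\nabla\xi|^2 ,
\]
which implies \eqref{eq:fisher}.

Next, $h\xi=\nabla h$, and hence
\[
\int h|\xi|^4=-\int h\dv(|\xi|^2\xi)\le4\int h|\xi|^2|\nabla\xi| .
\]
So $\int h|\xi|^4\le16\int h|\nabla\xi|^2$. Furthermore $\nabla^2\sqrt h=\sqrt h\,(\frac12\nabla\xi+\frac14\xi\otimes\xi)$, and $J\le C\norm{\nabla^2\sqrt h}_{L^2}^2$ by Poincar\'e's inequality. This proves \eqref{eq:coercive}.

Finally, $\partial_tm+\dv(m\otimes V)=\nu\dv(h\nabla v)-\omega m^\perp+hF$. Inserting $m\otimes V=hv\otimes v-\kappa v\otimes\nabla h$ and $h\nabla v=\nabla m-v\otimes\nabla h$ gives \eqref{eq:m}.
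\end{proof}

The energy in \eqref{eq:energy} is weighted with $h$, whereas the force will be known only in the unweighted space $L^2(Q_T)$. The next result reconciles the two by means of the embedding $W^{1,1}(G)\hookrightarrow L^2(G)$. It uses no pointwise bound for $h$.

\begin{proposition}\label{prop:layer}
Let $F\in L^2(Q_T)$. Then
\[
\sup_{t<T}\,(E+J)+\int_0^T\Bigl(D+J+\int h|\xi|^4+\norm{h(v-a)}_{L^2}^2\Bigr)dt\le C,
\]
where $C$ depends only on upper bounds for $M$, $E(0)+J(0)$ and $\norm{F}_{L^2(Q_T)}$, and not on $T$.
\end{proposition}

\begin{proof}
The function $n=h(v-a)$ has mean zero. The Sobolev--Poincar\'e inequality therefore gives
\begin{equation}\label{eq:n}
\norm{n}_{L^2}\le C\int\bigl(|\nabla h||v-a|+h|\nabla v|\bigr)\le C\bigl(J^{1/2}E^{1/2}+M^{1/2}D^{1/2}\bigr).
\end{equation}
Since $E=E_2-M|a|^2$, the identities \eqref{eq:energy} imply
\[
E'+2\nu D=2\int n\cdot F\le C\norm{F}_{L^2}\bigl(J^{1/2}E^{1/2}+D^{1/2}\bigr).
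\]
Add \eqref{eq:fisher} multiplied by $\delta=\nu\kappa/2$, and use \eqref{eq:coercive} and Young's inequality. For some $c>0$ this yields
\[
(E+\delta J)'+\nu D+c\Bigl(J+\int h|\xi|^4\Bigr)\le C\norm{F}_{L^2}^2(1+E).
\]
Gronwall's lemma and \eqref{eq:n} complete the proof.
\end{proof}

\section{Local Strong Solutions}

Because $\nabla\psi=\int_I\min\{\rho,\rho'\}\,(e^\ell\nabla\ell)(\rho')\,d\mu(\rho')$, the form of $N_\mu$ shows that
\begin{equation}\label{eq:N}
\norm{N_\mu(U)-N_\mu(U')}_{X^0}\le C_L\bigl(1+\norm{U}_{X^1}+\norm{U'}_{X^1}\bigr)\norm{U-U'}_{X^1}
\end{equation}
whenever $\norm U_{X^0},\norm{U'}_{X^0}\le L$. Also $N_\mu(0)=0$. Since the spaces $C^s$ are algebras, $N_\mu\colon X^s\to X^{s-1}$ is Lipschitz continuous on bounded sets for every $s\ge1$.

\begin{lemma}\label{lem:stab}
Let $U,U'\in S_T$ be mild solutions of \eqref{eq:semi} with data $U_0,U_0'\in X^\alpha$ and right hand sides $R,R'\in C((0,T];X^0)$ that are $O(t^{-2\beta})$ as $t\to0$. If $\norm U_{S_T},\norm{U'}_{S_T}\le L$, then
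\[
\norm{U-U'}_{S_T}\le C_{L,T}\Bigl(\norm{U_0-U_0'}_{X^\alpha}+\sup_{0<t\le T}t^{2\beta}\norm{R(t)-R'(t)}_{X^0}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the expression in brackets, and put $y=\sup_te^{-\lambda t}t^\beta\norm{U(t)-U'(t)}_{X^1}$. By \eqref{eq:N} and Proposition \ref{prop:heat} a),
\[
y\le C\varepsilon+Cy\sup_{t\le T}\,t^\beta\int_0^t(t-\tau)^{-1/2}\tau^{-2\beta}e^{-\lambda(t-\tau)}\,d\tau .
\]
As $\beta<1/2$, there is $r>1$ with $1/r>1/2+\beta>2\beta$. By H\"older's inequality the last supremum is at most $CT^{1/r-1/2-\beta}\lambda^{-(1-1/r)}$. Choosing $\lambda$ large, we get $y\le C\varepsilon$. The bound in $X^0$ then follows from the integral equation, because $\tau^{-2\beta}$ is integrable.
\end{proof}

\begin{proposition}\label{prop:local}
Let $U_0\in X^\alpha$, and let $f$ be as in Theorem \ref{thm:global}.

a) There are $T_0\in(0,1]$ and $L>0$, depending only on $\alpha$ and on upper bounds for $\norm{U_0}_{X^\alpha}$ and $\sup_{t\le1}\norm{f(t)}_{X^0}$, such that \eqref{eq:semi} has a mild solution with $\norm U_{S_{T_0}}\le L$.

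b) Mild solutions are unique, and they are strong solutions.

c) If $U_0\in X^s$ for all $s$, then a mild solution on $[0,T]$ belongs to $C([0,T];X^s)$ for all $s$.
\end{proposition}

\begin{proof}
a) We use the iteration of Fujita and Kato \cite{FK}. Proposition \ref{prop:heat} a) gives $\norm{e^{t\A}U_0}_{S_1}\le C_0\norm{U_0}_{X^\alpha}$. For $T\le1$ it also gives
\[
\Bigl\lVert\int_0^te^{(t-\tau)\A}g(\tau)\,d\tau\Bigr\rVert_{S_T}\le CT^{\alpha/2}\sup_{\tau\le T}\tau^{2\beta}\norm{g(\tau)}_{X^0},
\]
since $1/2-\beta=\alpha/2$. Let $L\ge C_0\norm{U_0}_{X^\alpha}+1$. On the ball of radius $L$ in $S_T$, estimate \eqref{eq:N} yields
\[
\tau^{2\beta}\norm{N_\mu(U(\tau))-N_\mu(U'(\tau))}_{X^0}\le C_L\norm{U-U'}_{S_T}.
\]
Hence for small $T$ the right hand side of the integral equation maps this ball into itself and is a contraction.

b) Uniqueness follows from Lemma \ref{lem:stab}. If $U\in C((0,T];X^s)$ for some $s\ge1$, then $N_\mu(U)\in C((0,T];X^{s-1})$. The integral equation, started at any positive time, then shows $U\in C((0,T];X^{s+1/2})$. By induction this holds for all $s$, and differentiability in time follows from the equation.

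c) For each integer $k\ge1$, the contraction principle in $C([0,T_k];X^k)$ gives a mild solution on some interval $[0,T_k]$. It coincides with $U$ by uniqueness, and b) covers the remaining times.
\end{proof}

\section{Global Well-Posedness}

\subsection{A priori estimates}

By Proposition \ref{prop:local} it suffices to bound a H\"older norm of $U=(\log h,v)$, and we may start at a time at which the solution is already smooth in $x$.

\begin{lemma}[\textit{A priori} estimates]\label{lem:apriori}
Let $T<\infty$, and let $U=(\log h,v)$ be a solution of \eqref{eq:iso} which belongs to $C^1([0,T);X^s)$ for all $s$. Then
\[
\sup_{t<T}\norm{U(t)}_{X^{1/2}}\le C,
\]
where $C$ depends only on upper bounds for $T$, $\norm{U(0)}_{X^1}$ and $\sup_{t<T}\norm{f(t)}_{X^0}$.
\end{lemma}

\begin{proof}
Every layer solves \eqref{eq:layer} with $F=f-\rho^{-1}\nabla\psi$. Below, ``bounded'' means bounded by a constant as in the statement, uniformly in $\rho\in I$ and $t<T$. The constant may also depend on the integrability exponents.

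\smallskip
\noindent\textit{Step 1: $L^2$ bound on the pressure gradient.}
For $0<r<\rho_+$ let
\[
\eta(t,x,r)=\int_{\{\rho\in I:\ \rho>r\}}h\,d\mu,\qquad \Phi(t,x)=\int_0^{\rho_+}|\nabla\eta(t,x,r)|\,dr .
\]
Since $\min\{\rho,\rho'\}=\int_0^{\rho_+}\mathbf 1_{r<\rho}\mathbf 1_{r<\rho'}\,dr$, we have $\psi=\int_0^\rho\eta\,dr$. Hence
\begin{equation}\label{eq:Phi}
\sup_{\rho\in I}|\nabla\psi|\le\Phi\le\rho_+\int_I|\nabla h|\,d\mu,\qquad |F|\le C(1+\Phi).
\end{equation}
The same formula for the minimum and the equation for $h$ give
\begin{align*}
\frac12\frac d{dt}\int_0^{\rho_+}\!\!\int\eta^2\,dr
&=\int_I\int\psi\,\partial_th\,d\mu\\
&=\int_I\int m\cdot\nabla\psi\,d\mu-\kappa\int_0^{\rho_+}\!\!\int|\nabla\eta|^2\,dr .
\end{align*}
Multiply the first identity in \eqref{eq:energy} by $\rho/2$, integrate with respect to $\mu$, and add. The terms containing $m\cdot\nabla\psi$ cancel. For $\mathcal E=\frac12\int_I\rho E_2\,d\mu+\frac12\int_0^{\rho_+}\!\int\eta^2\,dr$ we obtain
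\begin{equation}\label{eq:total}
\mathcal E'+\nu\int_I\rho D\,d\mu+\kappa\int_0^{\rho_+}\!\!\int|\nabla\eta|^2\,dr=\int_I\rho\int m\cdot f\,d\mu .
\end{equation}
The masses $M$ are conserved, so the right hand side is at most $C(1+\mathcal E)$. Therefore $\Phi$ and $F$ are bounded in $L^2(Q_T)$.

\smallskip
\noindent\textit{Step 2: Higher integrability of the pressure gradient.}
We now apply Proposition \ref{prop:layer} to each layer. It shows that $\sqrt h$ is bounded in $H^1(G)$, so that $h$ is bounded in $L^q$ for every $q<\infty$. It also shows that
\begin{equation}\label{eq:step2}
\int_{Q_T}h|\xi|^2+\int_{Q_T}h|\xi|^4\le C .
\end{equation}
Writing $\nabla h=h^{3/4}\cdot h^{1/4}\xi$ and using $\frac27=\frac1{28}+\frac14$, we get
\[
\norm{\nabla h}_{L^{7/2}(Q_T)}\le\norm h_{L^{21}(Q_T)}^{3/4}\norm{h^{1/4}\xi}_{L^4(Q_T)}\le C .
\]
By \eqref{eq:Phi} and Minkowski's inequality, $\Phi$ and $F$ are bounded in $L^{7/2}(Q_T)$.

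\smallskip
\noindent\textit{Step 3: Upper bound on the thickness.}
By Step 2,
\[
\int_{Q_T}h|F|^3\le\norm h_{L^7(Q_T)}\norm F_{L^{7/2}(Q_T)}^3\le C .
\]
So $E_3$ is bounded, by \eqref{eq:moment}. Since $\frac25=\frac13+\frac1{15}$, it follows that $\norm m_{L^{5/2}}\le E_3^{1/3}\norm h_{L^{10}}^{2/3}\le C$. We apply Proposition \ref{prop:heat} a) to
\begin{equation}\label{eq:h}
\partial_th-\kappa\Delta h=-\dv m
\end{equation}
and obtain
\[
\norm{h(t)}_{L^\infty}\le\norm{h(0)}_{L^\infty}+C\int_0^t(t-\tau)^{-9/10}\norm{m(\tau)}_{L^{5/2}}\,d\tau\le C .
\]

\smallskip
\noindent\textit{Step 4: Moments of all orders.}
Let $2\le p<\infty$, and let $y(t)$ be the supremum of $E_p$ over all layers and all times in $[0,t]$. It is finite for $t<T$. By Step 3 we have $|m|^p\le Ch|v|^p$. Proposition \ref{prop:heat} b), applied to \eqref{eq:h}, and \eqref{eq:Phi} therefore give
\[
\norm\Phi_{L^p(Q_t)}^p\le C\sup_{\rho\in I}\norm{\nabla h}_{L^p(Q_t)}^p\le C+C\int_0^ty\,d\tau .
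\]
On the other hand, \eqref{eq:moment} and Step 3 yield
\[
y(t)\le C+C\int_0^ty\,d\tau+C\norm\Phi_{L^p(Q_t)}^p .
\]
By Gronwall's lemma, $E_p$ is bounded, and $\nabla h$ and $F$ are bounded in $L^p(Q_T)$, for every $p<\infty$.

\smallskip
\noindent\textit{Step 5: Regularity of the momentum.}
We show that all terms on the right of \eqref{eq:m} are controlled in $L^p(Q_T)$ for every $p<\infty$. For $hv\otimes v$, $m$ and $hF$ this follows from Steps 3 and 4. The term $v\otimes\nabla h$ contains the velocity without a weight. For $p>3$ we factorize it as
\[
|v|\,|\nabla h|=\bigl(h^{1/p}|v|\bigr)\,\bigl(h|\xi|^2\bigr)^{1/p}\,|\nabla h|^{1-2/p}.
\]
Each of the three factors is bounded in $L^p(Q_T)$, by Step 4 and \eqref{eq:step2}. Thus $v\otimes\nabla h$ is bounded in $L^{p/3}(Q_T)$, and $p$ is arbitrary.

Proposition \ref{prop:heat} b), applied to \eqref{eq:m}, now shows that $\nabla m$ is bounded in $L^p(Q_T)$ for all $p<\infty$. Fix $p>8$. Then $t^{-3/4-1/p}$ belongs to $L^{p'}(0,T)$, where $p'$ is the conjugate exponent. Hence Proposition \ref{prop:heat} a) and H\"older's inequality in time, applied to \eqref{eq:m} and to \eqref{eq:h}, give
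\begin{equation}\label{eq:step5}
\norm{m(t)}_{C^{1/2}}+\norm{h(t)}_{C^1}\le C .
\end{equation}

\smallskip
\noindent\textit{Step 6: Bound on the velocity and lower bound on the thickness.}
By \eqref{eq:step5} and \eqref{eq:Phi} we have $|F|\le C$. The momentum equation implies
\[
\bigl(\partial_t+(V-\nu\xi)\cdot\nabla-\nu\Delta\bigr)|v|^2\le2F\cdot v\le C+|v|^2 .
\]
So $|v|\le C$ by the maximum principle, which does not involve the size of the drift. Next, \eqref{eq:h} gives
\[
\frac d{dt}\int h^{-3}=-12\kappa\int h^{-5}|\nabla h|^2+12\int h^{-4}v\cdot\nabla h\le\frac3\kappa\norm v_{L^\infty}^2\int h^{-3}.
\]
Thus $\int h^{-3}\le C$.

Suppose that $h(t,x_0,\rho)=\varepsilon<1/2$ at some point. By \eqref{eq:step5}, $h\le C\varepsilon$ on the disc of radius $\varepsilon$ around $x_0$. Then $\int h^{-3}\ge c\,\varepsilon^{-1}$, and hence $\varepsilon\ge1/C$. So $h$ is bounded from below. Together with \eqref{eq:step5}, this bounds $\log h$ and $v=m/h$ in $C^{1/2}$.
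\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm:global}]
a) Let $[0,T_{\max})$ be the maximal interval of existence of the strong solution from Proposition \ref{prop:local}, and let $T<\infty$. At $t_0=T_0/2$ the solution is smooth in $x$, and $\norm{U(t_0)}_{X^1}\le Lt_0^{-\beta}$. By Lemma \ref{lem:apriori},
\[
\norm{U(t)}_{X^{1/2}}\le C\qquad\text{for } t_0\le t<\min\{T,T_{\max}\}.
\]
We use these values as new initial data in Proposition \ref{prop:local} with $\alpha=1/2$. The resulting existence time $T_1>0$ does not depend on the starting time, and by uniqueness the new solutions extend $U$. Hence $T_{\max}\ge T$, and so $T_{\max}=\infty$.

Let $\tau=\min\{t_0,T_1\}$. Restarting at $t-\tau$ bounds $\norm{U(t)}_{X^1}$ for $T_0\le t\le T$. This gives the bound in $S_T$. The Lipschitz dependence on $U_0$ follows from Lemma \ref{lem:stab}.

b) Write $U'=U^{\mu'}$, and let $h'$ and $F'$ be the corresponding thickness and total force. By a), $\norm{\nabla h'(t)}_{X^0}\le Ct^{-\beta}$. As the minimum is Lipschitz continuous, this implies
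\[
\norm{F'(t,\cdot,\rho)-F'(t,\cdot,\tilde\rho)}_{C^0}\le Ct^{-\beta}|\rho-\tilde\rho| .
\]
The two layers $U'(\cdot,\cdot,\rho)$ and $U'(\cdot,\cdot,\tilde\rho)$, regarded as functions that are constant in the density variable, solve \eqref{eq:semi} with $N_0$ and these two forces. By Lemma \ref{lem:stab} their distance in $S_T$ is at most $C|\rho-\tilde\rho|$.

Consequently the function $\rho'\mapsto\min\{\rho,\rho'\}\nabla h'(t,x,\rho')$ and its Lipschitz constant are bounded by $Ct^{-\beta}$. Now $U'$ solves \eqref{eq:semi} with $N_\mu$ and the right hand side
\[
R'=\Bigl(0,\ f+\frac1\rho\int_I\min\{\rho,\rho'\}\,\nabla h'(\rho')\,d(\mu-\mu')(\rho')\Bigr).
\]
Thus $\norm{R'-R}_{X^0}\le Ct^{-\beta}d(\mu,\mu')$, and Lemma \ref{lem:stab} yields the estimate. For the last assertion, divide $I$ into $N$ equal intervals and concentrate the Lebesgue measure of each at its midpoint.
\end{proof}

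\begin{proof}[Proof of Theorem \ref{thm:euler}]
In isopycnal coordinates the data are smooth on $G\times I$, and $h_0>0$. Let $U$ be the global solution for the Lebesgue measure and $f=0$. By Proposition \ref{prop:local} c) it belongs to $C([0,T];X^s)$ for all $s$ and $T$. It remains to prove smoothness in $\rho$.

For $k\ge1$ let $Y_k=C([0,T];C^k)$, and consider
\[
\Gamma(W,b,R)=W-e^{t\A}b-\int_0^te^{(t-\tau)\A}\bigl(N_0(W)+R\bigr)\,d\tau .
\]
This is a continuous polynomial map from $Y_k\times C^k\times Y_k$ to $Y_k$. Its derivative in $W$ is the identity minus a Volterra operator whose kernel has norm $O((t-\tau)^{-1/2})$, and it is therefore invertible.

We have $\Gamma\bigl(U(\rho),U_0(\rho),(0,F(\rho))\bigr)=0$, and $\rho\mapsto F(\rho)=-\rho^{-1}\nabla\psi$ is continuous with values in $Y_k$. By the implicit function theorem and uniqueness, $U(\rho)$ is locally a smooth function of $(U_0(\rho),F(\rho))$. In particular it is continuous in $\rho$.

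Suppose that $\rho\mapsto U(\rho)\in Y_k$ is of class $C^j$ for every $k$. Since $\partial_\rho\psi=\int_\rho^{\rho_+}h\,d\rho'$, the map $\rho\mapsto F(\rho)\in Y_k$ is then of class $C^{j+1}$ for every $k$, and so is $U$. By induction $U$ is smooth in $(x,\rho)$, and by the equation it is smooth in $t$.

As $h$ lies between two positive constants on $[0,T]$, the map $\rho\mapsto\eta(t,x,\rho)$ is a diffeomorphism from $I$ onto $[0,\zeta(t,x)]$. The equivalence from Section 2 gives existence and uniqueness for \eqref{eq:prim}--\eqref{eq:bc}. The bounds follow from $\zeta=\int_Ih\,d\rho$ and $-\partial_z\varrho=1/h$.
\end{proof}

\subsection{Behavior at infinity}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
After a shift in time we may assume that the solution is smooth in $x$ at $t=0$. Since $f=0$, \eqref{eq:total} shows that $\Phi$ and $F$ belong to $L^2(Q_\infty)$. Fix $\rho$ and apply Proposition \ref{prop:layer} with $T=\infty$.

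The functions $J$ and $D$ are integrable on $(0,\infty)$, and $J'\le D/\kappa$ by \eqref{eq:fisher}. Hence $J(t)\to0$. Moreover
\[
\sqrt M\,\norm{\sqrt h-\sqrt M}_{L^2}\le\norm{h-M}_{L^2}\le C\norm{\nabla h}_{L^1}\le CJ^{1/2},
\]
which proves the assertion on $h$.

As $F$ is a gradient, it has mean zero. Therefore
\[
\Bigl|\int hF\Bigr|=\Bigl|\int(h-M)F\Bigr|\le CJ^{1/2}\norm F_{L^2},
\]
and the right hand side is integrable on $(0,\infty)$. By \eqref{eq:energy}, $\mathsf R(\omega t)a(t)$ converges to some vector $a_\infty$. In particular $a$ and $E_2=E+M|a|^2$ are bounded. It remains to show that
\[
m^0:=m-Ma=h(v-a)+(h-M)a
\]
tends to zero in $L^p$, and we may assume $1<p<2$. By the above, $m^0\in L^2(Q_\infty)$.

Subtracting the mean from \eqref{eq:m} gives $\partial_tm^0-\nu\Delta m^0=\dv q+r$, where
\[
\norm q_{L^1}\le C\bigl(E_2^{1/2}J^{1/2}+E_2\bigr)\le C,\qquad \norm r_{L^1}\le C(1+\norm F_{L^2}).
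\]
Let $0<\tau\le1\le t$. Proposition \ref{prop:heat} a) and the Cauchy--Schwarz inequality in time yield
\[
\norm{m^0(t)}_{L^p}\le\norm{m^0(t-\tau)}_{L^2}+C\tau^{1/p-1/2}.
\]
Average this over $\tau\in(0,\varepsilon)$ and let $t\to\infty$. Since $m^0\in L^2(Q_\infty)$, the average of the first term on the right tends to zero. Hence
\[
\limsup_{t\to\infty}\norm{m^0(t)}_{L^p}\le C\varepsilon^{1/p-1/2}
\]
for every $\varepsilon\in(0,1)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adim} M.~Adim, Approximating a continuously stratified hydrostatic system by the multi-layer shallow water system, arXiv preprint (2023).

\bibitem{BD} R.~Bianchini and V.~Duch\^ene, On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity, \emph{Comm. Partial Differential Equations} 49 (2024).

\bibitem{BrD} D.~Bresch and B.~Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

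\bibitem{BDZ} D.~Bresch, B.~Desjardins and E.~Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II, \emph{J. Math. Pures Appl.} 104 (2015), 801--836.

\bibitem{CLT1} C.~Cao, J.~Li and E.~S.~Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, \emph{Comm. Pure Appl. Math.} 69 (2016), 1492--1531.

\bibitem{CLT2} C.~Cao, J.~Li and E.~S.~Titi, Global well-posedness of the 3D primitive equations with horizontal viscosity and vertical diffusivity, \emph{Physica D} 412 (2020), 132606.

\bibitem{CT} C.~Cao and E.~S.~Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, \emph{Ann. of Math.} 166 (2007), 245--267.

\bibitem{FK} H.~Fujita and T.~Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

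\bibitem{GM90} P.~R.~Gent and J.~C.~McWilliams, Isopycnal mixing in ocean circulation models, \emph{J. Phys. Oceanogr.} 20 (1990), 150--155.

\bibitem{GM96} P.~R.~Gent and J.~C.~McWilliams, Eliassen--Palm fluxes and the momentum equation in non-eddy-resolving ocean circulation models, \emph{J. Phys. Oceanogr.} 26 (1996), 2539--2546.

\bibitem{CPE} \emph{Global strong well-posedness for large data of the 2D compressible primitive equations}, arXiv:2612.08433.

\bibitem{Has} B.~Haspot, Global strong solution for the Korteweg system with quantum pressure in dimension $N\ge2$, \emph{Math. Ann.} 367 (2017), 667--700.

\bibitem{HHK} M.~Hieber, A.~Hussein and T.~Kashiwabara, Global strong $L^p$ well-posedness of the 3D primitive equations with heat and salinity diffusion, \emph{J. Differential Equations} 261 (2016), 6950--6981.

\bibitem{HK} M.~Hieber and T.~Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1077--1115.

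\bibitem{HT} H.~Honda and A.~Tani, Small-time existence of a strong solution of primitive equations for the ocean, \emph{Tokyo J. Math.} 35 (2012), 97--138.

\bibitem{Jue} A.~J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

\bibitem{Kob} G.~M.~Kobelkov, Existence of a solution ``in the large'' for ocean dynamics equations, \emph{J. Math. Fluid Mech.} 9 (2007), 588--610.

\bibitem{KT} P.~Korn and E.~S.~Titi, Global well-posedness of the primitive equations of large-scale ocean dynamics with the Gent--McWilliams--Redi eddy parametrization model, \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{KZ} I.~Kukavica and M.~Ziane, On the regularity of the primitive equations of the ocean, \emph{Nonlinearity} 20 (2007), 2739--2753.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

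\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, On the equations of the large-scale ocean, \emph{Nonlinearity} 5 (1992), 1007--1053.

\bibitem{LW} F.~Luo and Q.~Wang, Global stability and sharp decay for the two-dimensional non-rotating primitive equations without thermal diffusion, arXiv:2610.16029.

\bibitem{LWD} F.~Luo, Q.~Wang and Z.~Du, Local Hadamard well-posedness of the 2D primitive equations without thermal diffusion under strict stratification, arXiv:2610.17995.

\bibitem{MV} A.~Mellet and A.~Vasseur, On the barotropic compressible Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 32 (2007), 431--452.

\bibitem{Redi} M.~H.~Redi, Oceanic isopycnal mixing by coordinate rotation, \emph{J. Phys. Oceanogr.} 12 (1982), 1154--1158.

\bibitem{WZ} Q.~Wang and M.~Ziane, Global well-posedness and persistence of $H^2$ regularity for the three-dimensional primitive equations with horizontal and topography-adapted thermal diffusion, arXiv:2610.14555.

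\bibitem{YW} Y.~Yu and X.~Wu, Global strong solution of 2D Navier--Stokes--Korteweg system, \emph{Math. Methods Appl. Sci.} 44 (2021).

\end{thebibliography}

\end{document}
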